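\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{defn}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{\bf A short proof of the Gaussian limits for random sequential packing at saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Translates of a convex body are packed at random, one after another, into a cube of volume $\la$ in $\R^d$ until no room is left. Schreiber, Penrose and Yukich proved that the number packed has variance of order $\la$ and is asymptotically normal, and that the packing measures have white noise fluctuations. We give a short proof of these results, with their rates of convergence. The main step is a deterministic pigeonhole bound on the last time at which a unit cube can accept a solid. Beyond textbook probability, we use only the Berry--Esseen theorem for $m$-dependent fields.
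\end{abstract}

\section{Main results}\label{secmain}

Fix $d\ge1$ and a compact convex set $S\subset\R^d$ with non-empty interior and centroid at the origin. For $\la\ge1$ put $\ell:=\la^{1/d}$ and $Q_\la:=[0,\ell)^d$, and draw independent uniform points $U_1,U_2,\ldots$ from $Q_\la$. The solids $U_1+S,U_2+S,\ldots$ are examined in turn, and each is \emph{accepted} unless it meets one accepted before. They may protrude from $Q_\la$. The total number $N_\la$ of accepted solids is called the \emph{jamming number}.

For $d=1$, the asymptotic mean of $N_\la$ was found by R\'enyi \cite{Re}, and the central limit theorem is due to Dvoretzky and Robbins \cite{DR}. In general dimension, Penrose \cite{Pe} proved the law of large numbers, and Penrose and Yukich \cite{PY1} proved a central limit theorem for input stopped after a number of solids proportional to $\la$. The fluctuations at saturation were determined by Schreiber, Penrose and Yukich \cite{SPY}. Their main step is \emph{exponential stabilization}: distant input is exponentially unlikely to affect the packing near a given point. The later work known to us \cite{GP,DG1,DG2} takes this step from \cite{SPY}.

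Our purpose is to give a simpler proof of the two main theorems of \cite{SPY}, including that step. Write $\Phi$ for the standard normal distribution function and, for a random variable $W$ of finite positive variance, put
$$
\Delta(W):=\sup_{t\in\R}\left|P\left[\frac{W-\E W}{(\Var W)^{1/2}}\le t\right]-\Phi(t)\right|.
$$

\begin{theo}\label{thm1}
There exist $\mu,\sigma^2\in(0,\infty)$, depending only on $S$ and $d$, such that, as $\la\to\infty$,
\begin{equation}\label{meanrate}
|\la^{-1}\E N_\la-\mu|=O(\la^{-1/d}),
\end{equation}
$\la^{-1}\Var N_\la\to\sigma^2$, and
\begin{equation}\label{jamrate}
\Delta(N_\la)=O\big((\log\la)^{2d}\la^{-1/2}\big).
\end{equation}
\end{theo}

Let $\RR$ be the space of bounded, almost everywhere continuous functions on $[-1,2)^d$, extended by zero to $\R^d$. The \emph{point measure} $\nu_\la$ and the \emph{volume measure} $\nu'_\la$ of the packing act on $f\in\RR$ by
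\begin{equation}\label{measures}
\langle f,\nu_\la\rangle:=\sum_x f\Big(\frac x\ell\Big),\qquad
\langle f,\nu'_\la\rangle:=\sum_x\frac1{\vol S}\int_S f\Big(\frac{x+u}\ell\Big)\,du,
\end{equation}
where $x$ runs over the centroids of the accepted solids.

\begin{theo}\label{thm2}
With the same $\mu$ and $\sigma^2$, for all $f,g\in\RR$,
$$
\la^{-1}\E\langle f,\nu_\la\rangle\to\mu\int_{Q_1}f,\qquad
\la^{-1}\Cov(\langle f,\nu_\la\rangle,\langle g,\nu_\la\rangle)\to\sigma^2\int_{Q_1}fg .
$$
The field $\la^{-1/2}(\langle f,\nu_\la\rangle-\E\langle f,\nu_\la\rangle)$, $f\in\RR$, converges in finite-dimensional distributions to the centered Gaussian field with covariance $\sigma^2\int_{Q_1}fg$. All of this is also true of $\nu'_\la$.
\end{theo}

\noindent{\bf Remarks.}

1. \emph{Stabilization.} In \cite{SPY}, a diagonal argument over boundary configurations shows that a local saturation time is finite. This is combined with domination by product measures \cite{LSS}, exponential decay in subcritical percolation, and the finite-input estimates of \cite{PY1}. A further perturbation argument deals with non-integer $\ell$. Here an explicit finite recursion (Lemma \ref{deadline}) and one union bound over lattice paths (Lemma \ref{stablem}) replace all of these steps. We never need to show that a region becomes full.

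2. \emph{Positivity of the variance.} The proof in \cite{SPY} seals off blocks with fully packed moats, and bounds the variance inside a block uniformly over pre-packed surroundings. We need neither step, because the conditional expectations of $N_\la$ given the input in disjoint blocks are independent in any case.

3. \emph{Borrowed ideas.} From \cite{SPY} we keep the use of a local random time valid for all surroundings, the separate treatment of early and late arrivals, the comparison of two dilates of a periodic packing, and the dominated convergence argument for the first two moments. The space-time construction and the use of time-ordered chains come from \cite{Pe,PY1}. Following the points at which two configurations differ is the idea of disagreement percolation \cite{vdB}. Truncating at a logarithmic distance before applying \cite{CS} follows \cite{PY2}. The inequality in Lemma \ref{varlem} is the classical projection bound \cite{Ha}.

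4. \emph{Rates.} The exponent of the logarithm in (\ref{jamrate}) is $3d$ in \cite{SPY}, so Theorem \ref{thm1} is slightly stronger than the original. For periodic boundary conditions, Duerinckx and Gloria \cite{DG2} deduce the optimal rate from the stabilization results of \cite{SPY}.

5. \emph{Scaling.} Replacing $(S,\la)$ by $(aS,a^d\la)$ does not change the law of $(N_\la,\nu_\la,\nu'_\la)$. \emph{We therefore assume from now on that $S-S\subset[-1,1]^d$.}

\section{Terminology, consequences of stabilization}\label{secaux}

Let $|\cdot|$ be the maximum norm on $\R^d$, and let $\|\cdot\|$ be the norm with closed unit ball $S-S$. Then $|x|\le\|x\|$, and $x+S$ meets $y+S$ exactly when $\|x-y\|\le1$. A \emph{cube} is any translate of $[0,s)^d$ with $s\ge1$. The \emph{cells} are the unit cubes $C_i:=i+[0,1)^d$, $i\in\Z^d$. For integers $r\ge0$ put
$$
\La_r(i):=\bigcup_{|j-i|\le r}C_j .
$$
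The letter $K$ denotes finite constants which may change from line to line and depend only on $S$, $d$ and the test function in use.

Let $\Po$ be a Poisson process of unit intensity on $\R^d\times(0,\infty)$. We call $(x,t)\in\Po$ an \emph{arrival} at time $t$, and say that it lies in $D\subset\R^d$ if $x\in D$. Discarding a null event, we assume that arrival times are distinct and that a bounded region has finitely many arrivals in bounded time. Let $\F(D)$ be the completed $\sigma$-field generated by the arrivals in $D$. Arrivals $(x,t)$ and $(y,s)$ are \emph{adjacent} if $\|x-y\|\le1$. Since $\vol S>0$, there is an integer $M$ such that a cube of side $3$ never contains more than $M$ pairwise non-adjacent arrivals.

For a bounded Borel set $D$, go through the arrivals in $D$ in order of time, accepting each one that is not adjacent to an arrival already accepted. Let $\A(D)$ be the set of accepted arrivals and $\A_i(D)$ its part in $C_i$. The successive arrivals in $Q_\la$ have independent uniform positions, so we may take $\A(Q_\la)$ to be the packing of Section \ref{secmain}.

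We need stabilization only in the following form.

\begin{defn}\label{stab}
The packing \emph{stabilizes exponentially} if, for every cube $D$, every $i\in\Z^d$ and every integer $r\ge0$, there is an event $H\in\F(\La_r(i))$ with $P[H]\le Ke^{-r}$ outside which
$$
\A_i(D)=\A_i(D\cap\La_r(i)).
$$
\end{defn}

This property is proved in Section \ref{secstab}. We first derive its consequences.

\begin{theo}\label{base}
Suppose that the packing stabilizes exponentially. Then there are $\mu,\sigma^2\in[0,\infty)$, with $\mu>0$ if $\sigma^2>0$, such that (\ref{meanrate}) holds and, for $f\in\RR$ and either $W_\la=\langle f,\nu_\la\rangle$ or $W_\la=\langle f,\nu'_\la\rangle$,
\begin{equation}\label{moments}
\la^{-1}\E W_\la\to\mu\int_{Q_1}f,\qquad \la^{-1}\Var W_\la\to\sigma^2\int_{Q_1}f^2 .
\end{equation}
If the last limit is positive, then
\begin{equation}\label{rate}
\Delta(W_\la)=O\big((\log\la)^{2d}\la^{-1/2}\big).
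\end{equation}
\end{theo}

\begin{proof}[Proof of (\ref{meanrate})]
Apply Definition \ref{stab} with $D=\La_{r+1}(i)$ and sum over $r$. By the Borel--Cantelli lemma, $\#\A_i(\La_r(i))$ is almost surely constant for large $r$. Its final values $Y_i$ form a stationary field with $0\le Y_i\le M$, and $P[\#\A_i(\La_r(i))\ne Y_i]\le Ke^{-r}$. Put $\mu:=\E Y_0$.

The cells meeting $Q_\la$ are indexed by $I:=\Z^d\cap Q_\la$. For $i\in I$ let $r_i$ be the least $r\ge0$ with $\La_r(i)\not\subset Q_\la$. Then
\begin{equation}\label{bulk}
\E|\#\A_i(Q_\la)-Y_i|\le Ke^{-r_i}.
\end{equation}
This is trivial if $r_i=0$, and otherwise follows on taking $D=Q_\la$ and $r=r_i-1$. Each value of $r_i$ occurs at most $K\ell^{d-1}$ times. Summing over $I$ gives $\E N_\la=\mu\lceil\ell\rceil^d+O(\ell^{d-1})$, which proves (\ref{meanrate}).
\end{proof}

\begin{proof}[Proof of (\ref{moments})]
Write $f_\la(x)$ for the summand in (\ref{measures}) that defines $W_\la$, and put
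$$
X_i:=\sum_{(x,t)\in\A_i(Q_\la)}f_\la(x),\qquad
X_{i,r}:=\sum_{(x,t)\in\A_i(Q_\la\cap\La_r(i))}f_\la(x).
$$
These variables are bounded by $M\sup|f|$ and vanish for $i\notin I$. Also $W_\la=\sum_iX_i$ and $P[X_i\ne X_{i,r}]\le Ke^{-r}$. Since $X_{i,r}$ and $X_{j,r}$ are independent when $|i-j|>2r$, we get
\begin{equation}\label{cov}
|\Cov(X_i,X_j)|\le Ke^{-|i-j|/2}.
\end{equation}
With integer parts taken coordinatewise,
$$
\frac{\E W_\la}\la=\int_{[0,2]^d}\E X_{\lfloor\ell y\rfloor}\,dy,\qquad
\frac{\Var W_\la}\la=\int_{[0,2]^d}\sum_{z\in\Z^d}\Cov(X_{\lfloor\ell y\rfloor},X_{\lfloor\ell y\rfloor+z})\,dy .
$$
For $y\notin[0,1]^d$ the integrands vanish when $\la$ is large. Let $y\in(0,1)^d$ be a continuity point of $f$, fix $z$, and put $j:=\lfloor\ell y\rfloor+z$. As $\la\to\infty$ we have $\sup_{C_j}|f_\la-f(y)|\to0$ and $r_j\to\infty$, so $\E|X_j-f(y)Y_j|\to0$ by (\ref{bulk}). Boundedness and stationarity give
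$$
\E X_{\lfloor\ell y\rfloor}\to\mu f(y),\qquad
\Cov(X_{\lfloor\ell y\rfloor},X_{\lfloor\ell y\rfloor+z})\to f(y)^2\Cov(Y_0,Y_z).
$$
By (\ref{cov}) and dominated convergence, (\ref{moments}) holds with $\sigma^2:=\sum_z\Cov(Y_0,Y_z)$. The case $f\equiv1$ shows that this series converges absolutely and that $\sigma^2\ge0$. If $\mu=0$, then $Y_0=0$ almost surely, and so $\sigma^2=0$.
\end{proof}

\begin{proof}[Proof of (\ref{rate})]
A family $(V_i)$ indexed by a finite subset of $\Z^d$ is \emph{$m$-dependent} if any two subfamilies whose index sets are at $|\cdot|$-distance greater than $m$ are independent. If such a family has finite third moments and its sum $V$ has positive variance, then Theorem 2.6 of Chen and Shao \cite{CS}, with $p=3$, states that
$$
\Delta(V)\le75(10m+1)^{2d}(\Var V)^{-3/2}\sum_i\E|V_i-\E V_i|^3 .
$$
Take $r:=\lceil3\log\la\rceil$ and $V_i:=X_{i,r}$ for $i\in I$, so that $m=2r$. Both $V$ and $W_\la$ are bounded by $K\la$, and $P[V\ne W_\la]\le K\la^{-2}$. Hence their means differ by $O(\la^{-1})$ and their variances by $O(1)$. Both variances are therefore of order $\la$, and $\Delta(V)=O(r^{2d}\la^{-1/2})$. Moreover, the two normal distribution functions with these means and variances differ uniformly by $O(\la^{-1})$. Thus $\Delta(W_\la)\le\Delta(V)+O(\la^{-1})$.
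\end{proof}

\section{Stabilization of the saturated packing}\label{secstab}

Influence travels along chains of adjacent arrivals ordered in time. With infinite input there are such chains of every length, so we must rule out late arrivals by a local criterion. The next lemma does so. For any unit cube $C$, not necessarily a cell, let $C^+$ be the concentric cube of side $3$.

\begin{lemm}\label{deadline}
For each unit cube $C$ there is a finite $\F(C^+)$-measurable time $T(C)$, whose law does not depend on $C$, with the following property. For every bounded Borel set $D\supset C$, no member of $\A(D)$ arrives in $C$ after time $T(C)$.
\end{lemm}

\begin{proof}
Put $t_0:=0$. Given $t_k$, consider each subset $F$ of the finitely many arrivals in $C^+$ up to time $t_k$. Let $s_k(F)$ be the time of the first arrival in $C$ after $t_k$ that is adjacent to no member of $F$. If there is no such arrival, put $s_k(F):=t_k$. Define
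$$
t_{k+1}:=\max_F s_k(F),\qquad T(C):=t_M .
$$
Each maximum is over finitely many finite numbers. The construction is measurable, uses only arrivals in $C^+$, and commutes with translations.

Suppose that $p\in\A(D)$ arrives in $C$ after $t_M$. Fix $k<M$, and let $F$ consist of the members of $\A(D)$ that arrive in $C^+$ up to time $t_k$. None of them is adjacent to $p$. So there is a first arrival $q$ in $C$ after $t_k$ adjacent to no member of $F$, and its time is in $(t_k,t_{k+1}]$. Either $q$ is accepted, or it is adjacent to an earlier accepted arrival, which lies in $C^+$ but not in $F$. In both cases a member of $\A(D)$ arrives in $C^+$ during $(t_k,t_{k+1}]$. These $M$ intervals, together with $p$, give $M+1$ accepted arrivals in $C^+$, which is impossible.
\end{proof}

\begin{lemm}\label{stablem}
The packing stabilizes exponentially.
\end{lemm}

\begin{proof}
Fix $D$, $i$ and $r$ as in Definition \ref{stab}. By enlarging $K$ we may assume that $r\ge3$. Put $D':=D\cap\La_r(i)$ and $n:=\lfloor(r-1)/2\rfloor$.

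If a cell $C_j$ meets $D$, slide it into $D$, one coordinate at a time, to obtain a unit cube $C'_j$ with
$$
C_j\cap D\subset C'_j\subset D\cap\La_1(j).
$$
These cubes may overlap. The times $T_j:=T(C'_j)$ all have the law of $T(C_0)$, and $T_j$ is $\F(\La_2(j))$-measurable.

By a \emph{path} we mean a sequence of distinct sites $j_1=i,j_2,\ldots,j_{2n}$ whose cells meet $D$, with $|j_{k+1}-j_k|=1$ for $k<2n$. There are at most $9^{dn}$ paths, and $\La_2(j_k)\subset\La_r(i)$ along each of them. For a constant $\tau>0$ to be chosen, let $H\in\F(\La_r(i))$ be the event that some path satisfies at least one of the following:
\begin{itemize}
\item[(a)] $T_{j_k}>\tau$ for $k=1,\ldots,n$;
\item[(b)] the cells $C_{j_{n+1}},\ldots,C_{j_{2n}}$ contain arrivals at respective times $\tau\ge u_{n+1}>\cdots>u_{2n}$.
\end{itemize}

We show that $\A_i(D)\ne\A_i(D')$ implies $H$. Call an arrival \emph{disputed} if it belongs to exactly one of $\A(D)$ and $\A(D')$. A disputed arrival $p$ in $\La_r(i)$ is offered to both packings. The packing that rejects $p$ contains an earlier arrival $q$ adjacent to $p$, and the packing that accepts $p$ cannot contain $q$. So $q$ is disputed too.

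Start from a disputed arrival in $C_i$ and repeat this step. As $D$ has only finitely many earlier arrivals, the resulting chain must leave $\La_r(i)$. Its consecutive members lie in equal or neighboring cells. Erase loops from the sequence of cells and keep the first $2n$ that remain. This gives a path whose cells contain disputed arrivals at times $u_1>\cdots>u_{2n}$. Both $D$ and $D'$ contain $C'_{j_k}$, so $u_k\le T_{j_k}$ by Lemma \ref{deadline}. Thus (a) holds if $u_n>\tau$, and (b) holds otherwise.

It remains to bound $P[H]$. Fix a path. At least $n/5^d$ of its first $n$ sites lie in a single class modulo $5\Z^d$, and their times $T_j$ are independent. So (a) has probability at most $P[T(C_0)>\tau]^{n/5^d}$. Since $T(C_0)$ is finite, we can choose $\tau=\tau(S,d)$ to make this at most $(9^de^2)^{-n}$. The expected number of sequences of arrivals as in (b) is $\tau^n/n!$. Hence
$$
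P[H]\le e^{-2n}+\frac{(9^d\tau)^n}{n!}\le\big(1+\exp(9^de^2\tau)\big)e^{-2n}\le Ke^{-r}.
$$
\end{proof}

\section{Positivity of the variance, conclusion}\label{secvar}

We first show that the input in a single large block has a definite effect on the conditional mean of $N_\la$. We then add these effects over disjoint blocks. The two forced patterns in the next proof are those of \cite[Section 4]{SPY}.

\begin{lemm}\label{block}
There are an integer $L\ge1$ and a constant $c>0$ such that, for all $\la$ and all cubes $B=b+[0,L)^d\subset Q_\la$ with $b\in\Z^d$,
$$
\Var\big(\E[N_\la\mid\F(B)]\big)\ge c .
$$
\end{lemm}

\begin{proof}
Consider the $\Z^d$-periodic sets whose distinct points are at $\|\cdot\|$-distance at least $1$; one example is $\Z^d$. Choose such a set $\LL$ with the greatest number $\rho$ of points in $C_0$. Every $w\in\R^d$ is at $\|\cdot\|$-distance less than $1$ from $\LL$, since otherwise we could add $w+\Z^d$. This distance is continuous and periodic in $w$, so it has a maximum $\beta<1$. Fix $a_1<a_2$ and $\delta>0$ with
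\begin{equation}\label{slack}
a_1-2\delta>1,\qquad a_2\beta+\delta<1 .
\end{equation}

For $k=1,2$, take those $\|\cdot\|$-balls of radius $\delta$ with centers in $b+a_k\LL$ that are contained in $B$. They are disjoint, and there are $\rho a_k^{-d}L^d+O(L^{d-1})$ of them. Let $G_k\in\F(B)$ be the event that, up to time $1$, each of these balls receives exactly one arrival and the rest of $B$ receives none. Its probability is positive and does not depend on $b$ or $\la$.

Suppose that $G_k$ occurs, and call these arrivals \emph{planted}. The \emph{depth} of a point of $B$ is its $|\cdot|$-distance from $\R^d\setminus B$. By (\ref{slack}) no two planted arrivals are adjacent, so those of depth greater than $1$ are accepted. Again by (\ref{slack}), every point of depth greater than $2$ is within $\|\cdot\|$-distance $1$ of one of these. Hence, at depth greater than $2$, the accepted arrivals are exactly the planted ones. The rest of $B$ has room for only $O(L^{d-1})$ pairwise non-adjacent arrivals. Therefore
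\begin{equation}\label{inside}
\Big|\sum_{i\in\Z^d\cap B}\#\A_i(Q_\la)-\rho a_k^{-d}L^d\Big|\le KL^{d-1}\qquad\text{on }G_k .
\end{equation}

For $i\in\Z^d\setminus B$, let $r\ge0$ be the largest integer with $\La_r(i)\cap B=\emptyset$, and apply Lemma \ref{stablem} with $D=Q_\la$. Both the exceptional event $H$ and $\A_i(Q_\la\cap\La_r(i))$ are independent of $\F(B)$, so
$$
\big|\E[\#\A_i(Q_\la)\mid G_1]-\E[\#\A_i(Q_\la)\mid G_2]\big|\le2MP[H]\le Ke^{-r}.
$$
Each $r$ arises from at most $K(L+r)^{d-1}$ sites, so these differences add up to at most $KL^{d-1}$. Together with (\ref{inside}), this gives
$$
\E[N_\la\mid G_1]-\E[N_\la\mid G_2]\ge\rho(a_1^{-d}-a_2^{-d})L^d-KL^{d-1}.
$$
Fix $L$ so that the right side is at least $2$. Then $|\E[N_\la\mid G_k]-\E N_\la|\ge1$ for at least one $k$. By Jensen's inequality on that $G_k$, the lemma holds with $c:=\min(P[G_1],P[G_2])$.
\end{proof}

\begin{lemm}\label{varlem}
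With $L$ and $c$ as above, $\Var N_\la\ge c\lfloor\ell/L\rfloor^d$.
\end{lemm}

\begin{proof}
Choose $\lfloor\ell/L\rfloor^d$ disjoint cubes $B$ as in Lemma \ref{block}. The variables $Z_B:=\E[N_\la\mid\F(B)]$ are independent, and $\Cov(N_\la,Z_B)=\Var Z_B\ge c$. The claim follows from
$$
0\le\Var\Big(N_\la-\sum_BZ_B\Big)=\Var N_\la-\sum_B\Var Z_B .
$$
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
By Lemma \ref{stablem}, Theorem \ref{base} applies. For $f\equiv1$ on $[-1,2)^d$ we have $\langle f,\nu_\la\rangle=N_\la$. Lemma \ref{varlem} gives $\sigma^2\ge cL^{-d}>0$, and hence $\mu>0$. Theorem \ref{thm1} now follows from Theorem \ref{base}.

For either measure, (\ref{moments}) and polarization give the limiting means and covariances in Theorem \ref{thm2}. For each $f\in\RR$, the variable $\la^{-1/2}(W_\la-\E W_\la)$ converges in law to a centered normal variable of variance $\sigma^2\int_{Q_1}f^2$. This follows from (\ref{moments}) and (\ref{rate}) if that variance is positive, and from Chebyshev's inequality if it is zero. Since $W_\la$ is linear in $f$, the Cram\'er--Wold theorem gives convergence of the finite-dimensional distributions.
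\end{proof}

\end{document}
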